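\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CRP}{C^{RP}}

\begin{document}
\title{Whittle's Index Policy for Minimizing the Age of Information Is Globally Optimal for Two Classes but Not for Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of the average age of information when a fraction $\alpha$ of $N$ users can transmit in each slot over unreliable channels. Whittle's index policy was known to be asymptotically optimal from every initial state for two classes of users, provided that $\alpha$ exceeds a bound depending on the channels and that $N$ grows before the time horizon. We remove both restrictions. For two classes and every $\alpha$, the long-run optimality gap is $O(N^{-1/2})$, and it is exponentially small in $N$ outside a countable set of values of $\alpha$. We then show that global optimality does not extend to general networks. For every $\alpha$ and every number of classes $K\ge4$, there are networks whose fluid limit has an attracting suboptimal periodic orbit. Near this orbit, the policy keeps a constant gap for a time that is exponential in $N$.
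\end{abstract}

\section{Introduction}
The Age of Information (AoI) \cite{kaul} measures how old a monitor's latest update is. A basic scheduling problem for this metric has $N$ users, of whom at most $M$ can transmit in a slot, over channels with different success probabilities. It is a restless bandit problem. Kadota et al.\ \cite{kadota} proved that it is indexable and computed the index of Whittle \cite{whittle} in closed form.

For general restless bandits, Weber and Weiss \cite{weber} showed that the index policy is asymptotically optimal when its fluid limit has a globally attracting fixed point; see also \cite{verloop}. Gast, Gaujal and Yan \cite{gast} obtained an exponential rate for finite state spaces, assuming uniform global attraction and a nonsingular fixed point. Global attraction fails for some bandits \cite{weber,gast}, and other policies have been designed to avoid it \cite{hong1,hong2}. These results do not tell us whether it holds in the AoI problem.

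For that problem, Maatouk et al.\ \cite{maatouk} treated any number of classes with a truncated age. They proved local optimality, and global optimality under a recurrence assumption checked numerically. Jiang \cite{jiang} analyzed fixed-threshold policies in a different scaling. The closest work is that of Kriouile, Assaad and Maatouk \cite[Proposition~16]{kriouile}. They prove global optimality for two classes with success probabilities $p_1>p_2$, under the condition
\begin{equation}\label{eq:old}
\alpha=\frac MN>\frac1{1+(D-2)p_2},\qquad
D=\frac{\frac{p_1+p_2}2+\sqrt{2(p_1-p_2)+\frac{(p_1+p_2)^2}4}}{p_1-p_2}.
\end{equation}
Their result lets $N\to\infty$ before the horizon $T\to\infty$, and it gives no rate. This leaves the following question: is the policy globally optimal for every $\alpha$ and every number of classes? Our contributions are as follows.
\begin{itemize}
\item For two classes, the answer is yes (Theorem~\ref{th:two}). We bound the gap for all $N$, all $T$ and all initial states, so both orders of limits are covered. Two ideas come from \cite{kriouile}: following the extreme values of the scheduled proportions over a sliding window, and comparing the index increments of the two classes. Condition \eqref{eq:old} is used there to control both extremes. We show that one extreme is monotone without any condition, and that this is enough.
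\item For four or more classes, the answer is no (Theorem~\ref{th:four}). For every $\alpha$, global attraction fails on a set of networks with nonempty interior, and so does the conclusion of \cite[Proposition~16]{kriouile}. To our knowledge, this is the first counterexample for this problem.
\end{itemize}
Two questions are not settled here: the case of three classes, and, for $K\ge3$, the limit in which $T\to\infty$ is taken first.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:relax} the policy and the relaxed problem. Section~\ref{sec:two} treats two classes, and Section~\ref{sec:four} constructs the counterexample. Section~\ref{sec:num} gives a small numerical example, and Section~\ref{sec:conc} concludes.

\section{System Model and Problem Formulation}\label{sec:model}
\subsection{System Model}
There are $N$ users and $M=\alpha N$ channels, with $0<\alpha<1$. Class $k$, one of $K$ classes, contains $\gamma_kN$ users, where $\gamma_k>0$ and $\sum_k\gamma_k=1$. We consider only those $N$ for which these numbers are integers. A scheduled user of class $k$ succeeds with probability $p_k\in(0,1)$, independently of everything else, and we write $q_k=1-p_k$. A success resets the user's age to $1$. Otherwise the age increases by one.

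A user of class $k$ and age $i\ge1$ is in \emph{state} $(k,i)$. A \emph{configuration} $z$ gives a mass $z_k(i)\ge0$ to each state, with $\sum_iz_k(i)=\gamma_k$. We define its tails, its mean age, and a distance by
\[
G_k(i)=\sum_{j>i}z_k(j),\qquad m(z)=\sum_k\sum_{i\ge0}G_k(i),\qquad d(z,z')=\sup_{k,i}|G_k(i)-G'_k(i)|.
\]
The proportions of users in each state at time $t$ form a configuration $Z(t)$.

\subsection{Problem Formulation}
A causal policy $\pi$ schedules at most $M$ users per slot. Its average age per user over $T$ slots is
\[
J_T^\pi=\frac1T\sum_{t=0}^{T-1}\E^\pi\, m(Z(t)).
\]
The goal is to minimize $\limsup_TJ_T^\pi$. The initial configuration is deterministic, and $A_0=m(Z(0))\ge1$. Positive constants $C,c$ depend only on $K$, $\alpha$, the $p_k$ and the $\gamma_k$, unless stated otherwise, and may change from line to line.

\section{Relaxed Problem and Whittle's Index Policy}\label{sec:relax}
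\subsection{The Policy and Its Fluid Limit}
The index of state $(k,i)$ is \cite{kadota}, \cite[Proposition~4]{kriouile}
\[
W_k(i)=i+\tfrac12p_k\,i(i-1),\qquad\text{so that}\qquad W_k(i+1)-W_k(i)=1+p_ki .
\]
We order the states by increasing index, break ties by any fixed priority among the classes, and denote the resulting order by $\prec$. Whittle's index policy (WIP) schedules the highest mass $\alpha$ in this order. The \emph{marginal state} $\sigma(z)$ is the lowest state $\sigma$ such that the states $\preceq\sigma$ have mass at least $1-\alpha$. States below it are idle, and states above it are scheduled. Let $a_k(z)$ be the scheduled mass of class $k$, so that $\sum_ka_k(z)=\alpha$.

Within a class, the oldest users are scheduled. The expected next configuration $\Phi(z)$ therefore has tails
\begin{equation}\label{eq:fluid}
G'_k(0)=\gamma_k,\qquad G'_k(i+1)=\psi_k\big(G_k(i),a_k(z)\big),\qquad \psi_k(x,a)=x-p_k\min(x,a).
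\end{equation}
The function $\psi_k$ is nondecreasing in $x$, nonincreasing in $a$, and $1$-Lipschitz in each variable. Along a \emph{fluid trajectory} $z(t)=\Phi^t(z(0))$, we write $z_k(t,i)$, $G_k(t,i)$, $a_k(t)$ and $\sigma(t)$.

\begin{lemma}\label{lem:lip}
Let $O_k(i)$ be the mass of the other classes in the states above $(k,i)$. Then
\begin{equation}\label{eq:ak}
a_k(z)=\max\Big\{0,\ \sup_{i\ge1}\min\big(G_k(i-1),\,\alpha-O_k(i)\big)\Big\}.
\end{equation}
In particular, $a_k$ and $\Phi$ are Lipschitz for $d$. Moreover, for each $\tau$ there are $C,c$, depending also on $\tau$, such that under WIP
\begin{equation}\label{eq:conc}
\Pr\Big(\max_{u\le\tau}d\big(Z(t+u),\Phi^u(Z(t))\big)>x\ \Big|\ Z(t)\Big)\le Ce^{-cNx^2},\qquad x>0.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:track}
Given $L$, $C_1$ and $r<1$, there are $C_2\ge1$ and $\rho<1$ with the following property. Let two fluid trajectories satisfy $d(z(0),z'(0))\le\delta$. Suppose that in each slot $t<T$ both schedule all users older than $L$, and that $|a_k(t)-a'_k(t)|\le C_1r^t\delta$ for all $k$. Then $d(z(t),z'(t))\le C_2\rho^t\delta$ for $t\le T$.
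\end{lemma}
\begin{proof}[Proof of Lemmas \ref{lem:lip} and \ref{lem:track}]
See Appendix~\ref{app:fluid}.
\end{proof}

\subsection{Optimal Solution of the Relaxed Problem}
The relaxed problem imposes the channel constraint only on average. We recall its solution \cite{maatouk,kriouile}. For a real $\nu_k\ge0$, leave idle in class $k$ the ages up to $\lfloor\nu_k\rfloor$ and a fraction $\nu_k-\lfloor\nu_k\rfloor$ of the next age, and schedule the rest. In equilibrium the scheduled mass is $\gamma_k/(1+p_k\nu_k)$.

Increase the $\nu_k$ continuously from $0$, making the states idle one at a time in the order $\prec$. The total scheduled mass decreases continuously and strictly from $1$ to $0$. When it equals $\alpha$, the equilibrium is a fixed point $z^*$ of $\Phi$. We denote its tails by $G_k^*$, its scheduled masses by $a_k^*$, and the index of $\sigma(z^*)$ by $\lambda^*$. We put $\CRP=m(z^*)$.

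Following \cite{gast}, we call the network \emph{nonsingular} if $z^*$ gives mass strictly larger than $1-\alpha$ to the states of index at most $\lambda^*$. For fixed $p_k$ and $\gamma_k$, this excludes only countably many $\alpha$.

The next statement is the usual Lagrangian decomposition of the cost, written out for this problem.

\begin{proposition}\label{prop:cost}
There are functions $0\le h_k(i)\le Ci$ and $|\Delta_k(i)|\le Ci$, where $\Delta_k(i)$ has the sign of $W_k(i)-\lambda^*$, with the following property. Let $H(z)=\sum_{k,i}z_k(i)h_k(i)$. Let $R(z)$ be the sum over all states of the idle mass times $\Delta_k(i)^+$ and the scheduled mass times $\Delta_k(i)^-$, under WIP. If $m(z)<\infty$, then
\begin{equation}\label{eq:cost}
m(z)=\CRP+R(z)+H(z)-H(\Phi(z)).
\end{equation}
Moreover, every policy satisfies $\limsup_TJ_T^\pi\ge\CRP$.
\end{proposition}

The bound $\CRP$ is asymptotically attainable for every $K$. A gap to $\CRP$ is therefore a gap to the true optimum.

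\begin{proposition}\label{prop:bench}
Let $\pi$ reserve $\lfloor a_k^*N\rfloor$ channels for the oldest users of class $k$. For $N$ large and all $T$,
\[
J_T^\pi\le\CRP+C\frac{(\log N)^2}{\sqrt N}+\frac{CA_0}T .
\]
\end{proposition}
\begin{proof}[Proof of Propositions \ref{prop:cost} and \ref{prop:bench}]
See Appendix~\ref{app:cost}.
\end{proof}

\section{Global Optimality for Two Classes}\label{sec:two}
In this section $K=2$ and $1>p_1>p_2>0$. There is no condition on $\alpha$ or on the $\gamma_k$.

\begin{theorem}\label{th:two}
For all $N$, all $T$ and every initial configuration,
\[
J_T^{WIP}\le\CRP+\varepsilon_N+\frac{CA_0}T,
\]
where $\varepsilon_N=C/\sqrt N$. If the network is nonsingular, one can take $\varepsilon_N=Ce^{-cN}$. In particular, the long-run average age per user under WIP is within $\varepsilon_N$ of the optimum.
\end{theorem}

The proof has the following steps.
\begin{itemize}
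\item The marginal state never overtakes a user of class $1$, and it stays bounded (Lemma~\ref{lem:over}).
\item The minimum of $a_1$ over a sliding window is nondecreasing (Proposition~\ref{prop:min}).
\item The sequence $a_1$ reaches $a_1^*$ in every window (Lemma~\ref{lem:comp}). Hence the fluid limit converges exponentially fast (Proposition~\ref{prop:exp}).
\item Inequality \eqref{eq:conc} and identity \eqref{eq:cost} transfer this to the network with $N$ users.
\end{itemize}
We fix
\[
s_0=\max\Big(2,\Big\lceil\frac{2(1-\alpha)}{\alpha p_2}\Big\rceil\Big),\qquad L=\lceil W_1(2s_0)\rceil+1 .
\]

\begin{lemma}\label{lem:over}
In the fluid limit, and on every sample path under WIP,
\begin{equation}\label{eq:over}
(1,j+1)\prec\sigma(t+1)\ \Longrightarrow\ (1,j)\prec\sigma(t),\qquad j\ge1.
\end{equation}
In the fluid limit, $\sigma(t)\preceq(1,2s_0)$ for $t\ge s_0$. With $N$ users,
\begin{equation}\label{eq:sigmatail}
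\Pr\big(\sigma(Z(t))\succ(1,2s)\big)\le e^{-sN\alpha p_2/8},\qquad t\ge s\ge s_0.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

For a fluid trajectory and $t\ge L$, let $\mu(t)=\min_{t-L\le u\le t}a_1(u)$.

\begin{proposition}\label{prop:min}
For $t\ge L$, we have $a_1(t+1)-\mu(t)\ge q_1\big(a_1(t)-\mu(t)\big)$.
\end{proposition}
\begin{proof}
Let $(1,j+1)$ be the lowest state of class $1$ with $(1,j+1)\succeq\sigma(t)$. By Lemma~\ref{lem:over}, $0\le j<2s_0$. We distinguish two cases.

\emph{Case 1: $\sigma(t+1)\prec(1,j+1)$.} Then $a_1(t+1)\ge G_1(t+1,j)$. If $j=0$, this gives $a_1(t+1)=\gamma_1\ge a_1(t)$, which suffices. Let $j\ge1$. Since $(1,j)\prec\sigma(t)$, repeated use of \eqref{eq:over} shows that the users in state $(1,j)$ have been idle since their common success in slot $t-j$, and that none of that cohort was ever scheduled in between. Hence $z_1(t,j)=p_1a_1(t-j)\ge p_1\mu(t)$. Also $G_1(t,j)\ge a_1(t)$. By \eqref{eq:fluid},
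\[
a_1(t+1)\ge G_1(t,j)+z_1(t,j)-p_1a_1(t)\ge q_1a_1(t)+p_1\mu(t).
\]

\emph{Case 2: $\sigma(t+1)\succeq(1,j+1)$.} Let $i\le L$ be the number of states of class $2$ below $(1,j+1)$. The users of class $2$ older than $i$ are all scheduled at time $t$, and those of age at most $i$ are all idle at time $t+1$. Thus $G_2(t,i)\le a_2(t)$ and $a_2(t+1)\le G_2(t+1,i)$. If $i=0$, then $a_2(t)=\gamma_2\ge a_2(t+1)$, which suffices. Let $i\ge1$. A cohort can only shrink, so $z_2(t,i)\le p_2a_2(t-i)\le p_2(\alpha-\mu(t))$. By \eqref{eq:fluid},
\[
a_2(t+1)\le\psi_2\big(a_2(t)+z_2(t,i),\,a_2(t)\big)\le q_2a_2(t)+p_2(\alpha-\mu(t)).
\]
Since $a_1+a_2=\alpha$, this reads $a_1(t+1)-\mu(t)\ge q_2(a_1(t)-\mu(t))$. Finally, $q_2>q_1$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $t\ge L$, $e\ge0$ and $k\in\{1,2\}$. If $a_k(u)\ge a_k^*-e$ for $t-L\le u<t$, then $a_k(t)\le a_k^*+Le$.
\end{lemma}
\begin{proof}
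See Appendix~\ref{app:two}.
\end{proof}

\begin{proposition}\label{prop:exp}
There are $C$ and $\rho<1$ such that $d(\Phi^t(z),z^*)\le C\rho^td(z,z^*)$ for all $z$ and $t$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:min}, $\mu$ is nondecreasing. Let $e(t)=(a_1^*-\mu(t))^+$, and fix $t\ge L$ with $e(t)>0$. Lemma~\ref{lem:comp}, with $k=2$ and $e=0$, gives some $u\in[t,t+L]$ with $a_1(u)\ge a_1^*$. Proposition~\ref{prop:min} then gives $a_1(v)-\mu(t)\ge q_1^{v-u}e(t)$ for all $v\ge u$. Taking $v\in[t+L,t+2L]$, we obtain
\[
e(t+2L)\le(1-q_1^{2L})\,e(t).
\]
Lemma~\ref{lem:comp} with $k=1$ shows that $-e(t)\le a_1(t)-a_1^*\le Le(t-1)$ for $t>L$.

By Lemma~\ref{lem:lip}, $d(z(t),z^*)$ and $|a_1(t)-a_1^*|$ are at most $Cd(z,z^*)$ for $t\le L$, and hence so is $e(L)$. It follows that $|a_k(t)-a_k^*|\le Cr^td(z,z^*)$ for both classes and some $r<1$. From time $L$ on, both $z(t)$ and $z^*$ schedule all users older than $L$, by Lemma~\ref{lem:over}. Lemma~\ref{lem:track} concludes the proof.
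\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
See Appendix~\ref{app:thtwo}.
\end{proof}

\section{Failure of Global Optimality for Four or More Classes}\label{sec:four}
\begin{theorem}\label{th:four}
Let $K\ge4$, and let $\alpha\in(0,1)$ be rational. There are distinct $p_k\in(0,1)$ and rational $\gamma_k>0$ for which the following hold.
\begin{enumerate}
\item The map $\Phi$ has a periodic orbit $z^\circ(t)$ that attracts a neighborhood exponentially fast and whose average age exceeds $\CRP$.
\item There are $\delta,\kappa,c>0$ and $T_0,N_0$ such that, if $N\ge N_0$ and $d(Z(0),z^\circ(0))\le\delta$, then
\[
J_T^{WIP}\ge\CRP+\kappa\qquad\text{for all }\ T_0\le T\le e^{cN}.
\]
\end{enumerate}
Both statements remain true for all parameters sufficiently close to these.
\end{theorem}

The neighborhood in 2) contains configurations with bounded ages. Starting from these, $\liminf_T\liminf_NJ_T^{WIP}>\CRP$, whereas the policy of Proposition~\ref{prop:bench} attains $\CRP$.

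The orbit has period $180$. A large class with a poor channel absorbs the fluctuations of three small classes. As a result, the marginal index increases with the total load of the small classes, and each of them is delayed by one slot when that load is high. They sustain each other as follows.
\begin{itemize}
\item Classes $2$ and $3$ transmit at the multiples of $36$ and of $60$. They meet only at the multiples of $180$, where they create a peak.
\item The peak pushes class $1$ out of the slots divisible by $3$.
\item The retransmissions of class $1$ leave a small ripple in the other slots. This ripple holds classes $2$ and $3$ in the phases that produce the peak.
\end{itemize}

\subsection{One Class Under a Periodic Rule}
Let $P\ge1$ and $A\subseteq\mathbb Z_{180}$. The \emph{rule} $(P,A)$ always schedules the users older than $P$, and never those younger than $P$. It schedules the users of age $P$ exactly when $t\notin A$. With $q=1-p$ and $r=P\bmod180$, consider
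\begin{equation}\label{eq:per}
x(t)=q\,x(t-1)+p\,\one_{t\notin A}\,x(t-r)+p\,\one_{t-1\in A}\,x(t-1-r),\qquad t\in\mathbb Z_{180}.
\end{equation}
This is the balance equation of the Markov chain that moves from $t$ to $t+1$ with probability $q$, and with probability $p$ to
\[
F(t)=t+r+\one_{t+r\in A}.
\]
For $0<p<1$ the chain is irreducible. So \eqref{eq:per} has a positive solution, unique up to scale and continuous in $p$. Every limit of normalized solutions as $p\to1$ is invariant under $F$. If $F$ has a single cycle, they therefore converge to the uniform distribution on it.

\begin{lemma}\label{lem:rule}
A fluid class of mass $\gamma$ and success probability $p\in(0,1)$ that follows the rule $(P,A)$ has a unique $180$-periodic regime. The difference between any two distributions of $\min(\text{age},P+1)$ contracts geometrically under the rule. The scheduled masses of the periodic regime solve \eqref{eq:per}, and their mean $\bar a$ satisfies $pP\le\gamma/\bar a\le pP+1$.
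\end{lemma}
\begin{proof}
See Appendix~\ref{app:four}.
\end{proof}

\subsection{A Self-Sustaining Load Profile}
Put $r_1=93$, $r_2=35$ and $r_3=59$.

\begin{proposition}\label{prop:profile}
There are a rational $p^\circ\in(0,1)$, rational functions $\xi_1,\xi_2,\xi_3\ge0$ on $\mathbb Z_{180}$, and positive integers $c_1,c_2,c_3$ with the following properties, where $\xi=\xi_1+\xi_2+\xi_3$ and $A_k=\{t:\xi(t)>c_k\}$.
\begin{enumerate}
\item The function $\xi$ takes none of the values $c_k$.
\item $A_1=\{0\}$, and $\xi_1$ is a positive solution of \eqref{eq:per} for $(p,r,A)=(p^\circ,r_1,A_1)$.
\item For $k=2,3$, the map $F$ defined by $(r_k,A_k)$ has a single cycle, and $\xi_k$ is a positive multiple of its indicator.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: class $1$.} Let $\xi_1$ be a positive solution of \eqref{eq:per} with $r=93$, $A=\{0\}$ and $q$ small. For $i\in\mathbb Z_{60}$, write
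\[
u_i=\xi_1(93i),\qquad v_i=\xi_1(93i+1),\qquad w_i=\xi_1(93i+2).
\]
These are all the values of $\xi_1$, because $93=3\cdot31$ and $31$ is invertible modulo $60$. Since $93\cdot31\equiv3\pmod{180}$, equation \eqref{eq:per} becomes
\[
u_i=qw_{i-31}+p\,\one_{i\ne0}\,u_{i-1},\qquad
v_i=qu_i+pv_{i-1}+p\,\one_{i=0}\,u_{59},\qquad
w_i=qv_i+pw_{i-1}.
\]
The third equation gives $\sum v_i=\sum w_i$, and we normalize both sums to $60$. The first gives $u_i\le60q$. The increments of $v$ and $w$ are then $O(q)$, so $v_i,w_i=1+O(q)$.

For $1\le i\le59$ we get $v_i-v_{i-1}=q(u_i-v_{i-1})=-q+O(q^2)$. Hence
\begin{equation}\label{eq:v}
v_i=1+q\big(\tfrac{59}2-i\big)+O(q^2),\qquad0\le i\le59.
\end{equation}
Next, $w_i-w_{i-1}=q(v_i-w_{i-1})=O(q^2)$, so $w_i=1+O(q^2)$. Substituting again gives $w_i-w_{i-1}=q^2(\frac{59}2-i)+O(q^3)$. Summing,
\begin{equation}\label{eq:w}
w_{j-1}=w_{59}+q^2f(j)+O(q^3),\qquad f(j)=\tfrac12j(60-j),\qquad0\le j\le60.
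\end{equation}
The value $w_{j-1}$ occupies the slot $93(j-1)+2\equiv-1+93(j-30)\pmod{180}$.

\emph{Step 2: the thresholds.} Let $Q_2=36$ and $Q_3=60$. For $k=2,3$, let $\xi_k$ be $3/4$ times the indicator of the multiples of $Q_k$. Define
\[
\theta_1=\tfrac54,\qquad \theta_k=w_{59}+q^2f\big(\tfrac{Q_k}6-\tfrac12\big)=1+O(q^2)\quad(k=2,3),
\]
and let $A_k=\{\xi>\theta_k\}$. We have $\xi(0)=\frac32+O(q)$. At the other multiples of $3$, $\xi\le\frac34+O(q)$. In the remaining slots $\xi=\xi_1$. For small $q$, it follows that $A_1=\{0\}$. By \eqref{eq:v} and \eqref{eq:w}, $\xi$ also avoids the three values $\theta_k$.

Fix $k\in\{2,3\}$ and put $Q=Q_k$. We claim that, for small $q$, exactly one residue class modulo $Q$ is contained in $A_k$, namely that of $-1$.
\begin{itemize}
\item A residue class of slots $\equiv0\pmod3$ contains a nonzero slot. There $\xi\le\frac34+O(q)<\theta_k$.
\item A residue class of slots $\equiv1\pmod3$ corresponds to a class of $i$ modulo $Q/3\le20$. It contains some $i\ge40$, and then $v_i<\theta_k$ by \eqref{eq:v}.
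\item A residue class of slots $\equiv2\pmod3$ corresponds to a class of $j$ modulo $Q/3$. The class of $-1$ is $j\equiv30\equiv Q/6$. All its members satisfy $Q/6\le j\le60-Q/6$, so $w_{j-1}>\theta_k$ by \eqref{eq:w}. Every other class contains some $j\le Q/6-1$ or some $j\ge61-Q/6$, and then $w_{j-1}<\theta_k$.
\end{itemize}

\emph{Step 3: classes $2$ and $3$.} Since $r_k=Q-1$, the map $F$ sends $t$ to $t+Q$ if $t+Q-1\in A_k$, and to $t+Q-1$ otherwise. By the claim, the multiples of $Q$ form a cycle. An orbit cannot stay in a nonzero residue class $\varphi$ modulo $Q$, since the whole class $\varphi-1$ would then lie in $A_k$. Its residue therefore decreases until it reaches $0$, and the cycle is unique.

Finally, fix a small rational $q$ and let $p^\circ=1-q$. All the numbers above are rational. Multiplying the $\xi_k$ and the $\theta_k$ by a common denominator turns the $\theta_k$ into integers $c_k$.
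\end{proof}

\subsection{Realization by Whittle's Indices}
We now choose channels for which WIP itself applies these rules. The large class is numbered $0$. Put $p_1^\circ=p^\circ$ and $p_2^\circ=p_3^\circ=1$. Let a bar denote the mean over a period, and let $Y$ be an integer larger than $\max\xi$ and all the $c_k$. For a large integer $n$, define in turn
\begin{align*}
&\beta=\frac{1-\alpha}n,\qquad \Lambda=\frac{(1+\alpha)n}{2\alpha},\\
&P_k=\text{the least integer}\ge\sqrt{2\Lambda/p_k^\circ}+n^{1/4}\text{ with }P_k\equiv r_k\ (\mathrm{mod}\ 180),\\
&\gamma_k=\beta p_k^\circ P_k\bar\xi_k\quad(k=1,2,3),\qquad \gamma_0=1-\gamma_1-\gamma_2-\gamma_3,\qquad p_0=\frac{\gamma_0-\alpha}{n(\alpha-\beta\bar\xi)} .
\end{align*}
For $k=1,2,3$, choose $p_k$ so that
\begin{equation}\label{eq:tune}
W_0(n+c_k)<W_k(P_k)<W_0(n+c_k+1).
\end{equation}

\begin{proposition}\label{prop:orbit}
For $n$ large, all the $p_k$ lie in $(0,1)$, and $\Phi$ has an orbit $z^\circ(t)$ of period $180$ with the following properties.
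\begin{enumerate}
\item Its average age is finite and larger than $\CRP$.
\item There is $\delta_0>0$ such that, whenever $d(z,z^\circ(t))\le\delta_0$, WIP acts on each class $k=1,2,3$ of $z$ as the rule $(P_k,A_k)$ does in slot $t$. It also schedules all users older than $n+Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
See Appendix~\ref{app:thfour}.
\end{proof}

\begin{remark}
Theorem~\ref{th:four} shows that the time needed to approach $z^*$ cannot be bounded uniformly in $N$. It does not describe horizons longer than $e^{cN}$, over which rare fluctuations may lead the network away from the orbit. We also make no claim that $\kappa$ is large.
\end{remark}

\section{A Numerical Example}\label{sec:num}
The hypothesis $p_1<1$ in Theorem~\ref{th:two}, which the argument of \cite{kriouile} also uses, cannot be dropped. Take
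\[
(p_1,p_2)=(1,\tfrac14),\qquad(\gamma_1,\gamma_2)=(\tfrac17,\tfrac67),\qquad\alpha=\tfrac47,
\]
and measure mass in units of $1/28$. Schedule all of class $1$ at the multiples of $3$, and give the remaining channels to the oldest users of class $2$. Then \eqref{eq:fluid} gives the following periodic values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$t\bmod3$&age of class $1$&$a_2(t)$&$G_2(t,2)$&$G_2(t,3)$&$G_2(t,4)$&$\sigma(t)$\\\hline
0&3&12&16&13&9.75&$(2,4)$\\\hline
1&1&16&17&13&10&$(2,3)$\\\hline
2&2&16&17&13&9.75&$(2,3)$\\\hline
\end{tabular}
\end{center}
Since $W_1(2)=3<W_2(3)=3.75<W_2(4)=5.5<W_1(3)=6$, this schedule is that of WIP. It leaves mass of index $5.5$ idle in one slot and schedules mass of index $3.75$ in another. So $R>0$ in one of these slots, whatever $\lambda^*$ is. By \eqref{eq:cost}, whose proof allows $p_k=1$, the orbit costs more than $\CRP$. By \eqref{eq:conc}, initial configurations converging to this orbit give $\liminf_T\liminf_NJ_T^{WIP}>\CRP$.

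\section{Conclusion}\label{sec:conc}
With two classes of unreliable channels, Whittle's index policy is asymptotically optimal for every load, from every initial state and in either order of limits, and the gap is generically exponentially small. With four or more classes, the users can synchronize in a stable suboptimal cycle, so no unconditional result of this strength is possible. It remains to decide whether three classes can sustain such a cycle, and whether a cycle can also dominate the stationary distribution.

\appendices

\section{Proofs of Lemmas \ref{lem:lip} and \ref{lem:track}}\label{app:fluid}
\emph{Lemma \ref{lem:lip}.} If $G_k(i-1)>a_k$, some mass of class $k$ and age at least $i$ is idle. All scheduled mass of the other classes then lies above $(k,i)$, so $\alpha-O_k(i)\le a_k$. This proves ``$\ge$'' in \eqref{eq:ak}. If $a_k>0$, let $i$ be the youngest scheduled age in class $k$. Then $G_k(i-1)\ge a_k$ and $O_k(i)\le\alpha-a_k$, which proves ``$\le$''. Each $O_k(i)$ is a sum of $K-1$ tails. So $a_k$ is $K$-Lipschitz, and $\Phi$ is $(K+1)$-Lipschitz.

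List the scheduled users of class $k$ by decreasing age. Each tail of $Z(t+1)$ differs from that of $\Phi(Z(t))$ by $1/N$ times a partial sum of their centered success indicators. The maximal form of Hoeffding's inequality \cite{hoeffding} gives
\[
\Pr\big(d(Z(t+1),\Phi(Z(t)))>x\mid Z(t)\big)\le2Ke^{-2Nx^2}.
\]
A union bound over $\tau$ steps and the Lipschitz property give \eqref{eq:conc}.

\emph{Lemma \ref{lem:track}.} Let $e(t,i)=|G_k(t,i)-G'_k(t,i)|$ and $\rho=\max(r,\max_kq_k)$. Then $e(t,0)=0$ and $e(0,i)\le\delta$. By \eqref{eq:fluid},
\[
e(t+1,i+1)\le e(t,i)+C_1\rho^t\delta\quad(i<L),\qquad e(t+1,i+1)\le\rho\,e(t,i)\quad(i\ge L).
\]
Follow the diagonal that ends at $(t,i)$. At most $L$ of its steps are of the first kind. The initial error contributes at most $\rho^{t-L}\delta$, and each step of the first kind contributes at most $C_1\rho^{t-L}\delta$. Thus $e(t,i)\le(1+LC_1)\rho^{t-L}\delta$.

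\section{Proofs of Propositions \ref{prop:cost} and \ref{prop:bench}}\label{app:cost}
\emph{Proposition \ref{prop:cost}.} Fix a class and drop its subscript. Choose $n\ge1$ with $W(n-1)\le\lambda^*\le W(n)$, where $W(0)=0$. Put
\[
g=\frac{W(n)+\lambda^*+q/p}{1+(n-1)p},\qquad
h(i)=\begin{cases}(\lambda^*+i-1-g+1/p)/p,&i\ge n,\\ h(i+1)+i-g,&1\le i<n,\end{cases}
\]
and $\Delta(i)=p\,h(i+1)-\lambda^*$. The choice of $g$ gives $h(1)=0$. For $i\ge n-1$ we have $\Delta(i)=i-g+1/p$, and in particular
\[
\Delta(i)=\frac{W(i)-\lambda^*}{1+(n-1)p}\qquad\text{for }i=n-1,\ n.
\]
Since $\Delta(n-1)\le0$, we have $g\ge n$, so $h$ and $\Delta$ are strictly increasing. Hence $h\ge0$, and $\Delta(i)$ has the sign of $W(i)-\lambda^*$. In both ranges of $i$ we find $g+h(i)=i+h(i+1)-\Delta(i)^+$.

For a user of age $i$, with action $a\in\{0,1\}$ and next age $i'$, it follows that
\[
i+\lambda^*a+\E h(i')-h(i)=g+(1-a)\Delta(i)^++a\Delta(i)^- .
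\]
Summing over all users under WIP gives
\[
m(z)+\lambda^*\alpha+H(\Phi(z))-H(z)=\sum_k\gamma_kg_k+R(z).
\]
At $z^*$ we have $R=0$, so $\CRP=\sum_k\gamma_kg_k-\lambda^*\alpha$. This proves \eqref{eq:cost}.

For an arbitrary policy, the same sum gives $J_T^\pi\ge\CRP-\E H(Z(T))/T$. If $\limsup_TJ_T^\pi$ is finite, then $\E m(Z(T))$ is bounded along a subsequence, and so is $\E H(Z(T))$. The lower bound follows.

\emph{Proposition \ref{prop:bench}.} Let $G_k(t,i)$ now denote the tails of $Z(t)$. They follow \eqref{eq:fluid} with the constant $\lfloor a_k^*N\rfloor/N$ in place of $a_k$, up to a centered error of standard deviation at most $N^{-1/2}$. Hence $\E|G_k(t,i)-G_k^*(i)|\le2i/\sqrt N$ for $i\le t$.

For $x,a\le\gamma_k$ we have $\min(x,a)\ge ax/\gamma_k$. So $\E G_k(t+1,i+1)\le\rho\,\E G_k(t,i)$, with $\rho<1$ independent of large $N$. Splitting the sum that defines $m$ at $I$ and at $t$ gives
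\[
\E m(Z(t))\le\CRP+CI^2/\sqrt N+C\rho^I+\rho^tA_0 .
\]
Take $I$ of order $\log N$ and average over $t$.

\section{Proofs of Lemmas \ref{lem:over} and \ref{lem:comp}}\label{app:two}
\emph{Lemma \ref{lem:over}.} We first show, as in the proof of \cite[Lemma~2]{kriouile}, that $W_2(i)\le W_1(j)$ implies $p_2i<p_1j$. This is clear if $i\le j$. If $i>j$, then $p_2i(i-1)<p_1j(j-1)\le p_1j(i-1)$, which gives the same conclusion. By the formula for the index increments, $(2,i)\prec(1,j)$ therefore implies $(2,i+1)\prec(1,j+1)$.

Suppose that $\sigma(t)\preceq(1,j)$. The idle mass $1-\alpha$ lies in states $\preceq(1,j)$, so it moves to states $\preceq(1,j+1)$. Thus $\sigma(t+1)\preceq(1,j+1)$, which is \eqref{eq:over}.

Now let $t\ge s\ge s_0$ and $\sigma(t)\succ(1,2s)$. By \eqref{eq:over}, $\sigma(u)\succ(1,s)\succ(2,s)$ for $t-s\le u\le t$. A user who succeeds in one of the slots $t-s,\dots,t-1$ is therefore not scheduled again up to time $t$, and lies below $\sigma(t)$ at time $t$. So the successes in these slots have total mass less than $1-\alpha$.

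In the fluid limit this is impossible, because their mass is at least $s\alpha p_2\ge2(1-\alpha)$. With $N$ users, the number of successes stochastically dominates a binomial variable with parameters $sM$ and $p_2$. Chernoff's bound for a deviation below half the mean gives \eqref{eq:sigmatail}.

\emph{Lemma \ref{lem:comp}.} Let $k'$ be the other class, so that $a_{k'}(u)\le a_{k'}^*+e$ in the window. For $i\le L$, each tail at time $t$ is obtained from the class mass by $i$ applications of \eqref{eq:fluid}. Hence
\[
G_k(t,i)\le G_k^*(i)+Le,\qquad G_{k'}(t,i)\ge G_{k'}^*(i)-Le,\qquad i\le L.
\]
Let $j$ be the least age with $(k,j)\succeq\sigma(t)$, and let $l$ be the number of states of class $k'$ below $(k,j)$. Then $G_k(t,j-1)\ge a_k(t)$ and $G_{k'}(t,l)\le\alpha-a_k(t)$. Also $j,l\le L$, because $\sigma(t)\preceq(1,2s_0)$ and $i\le W_2(i)\le W_1(i)$. By \eqref{eq:ak},
\[
a_k^*\ge\min\big(G_k^*(j-1),\,\alpha-G_{k'}^*(l)\big)\ge a_k(t)-Le .
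\]

\section{Proof of Theorem \ref{th:two}}\label{app:thtwo}
Let $D(t)=d(Z(t),z^*)\le1$. By Proposition~\ref{prop:exp}, there is $\tau$ such that $\Phi^\tau$ halves the distance to $z^*$. By \eqref{eq:conc}, $\E D(t+\tau)\le\frac12\E D(t)+C/\sqrt N$. Hence
\begin{equation}\label{eq:ED}
\E D(t)\le2^{-\lfloor t/\tau\rfloor}+C/\sqrt N .
\end{equation}

Let $V(z)$ be the idle mass of index above $\lambda^*$ plus the scheduled mass of index below $\lambda^*$. If $B_\le(z)$ and $B_<(z)$ are the masses of index $\le\lambda^*$ and $<\lambda^*$, then
\[
V(z)=\big(1-\alpha-B_\le(z)\big)^++\big(B_<(z)-1+\alpha\big)^+ .
\]
Since $B_<(z^*)<1-\alpha\le B_\le(z^*)$, we have $V(z)\le4d(z,z^*)$, and \eqref{eq:ED} bounds $\E V(Z(t))$.

In the nonsingular case, $V$ vanishes within some distance $\delta>0$ of $z^*$. Choose $\tau'$ such that $d(\Phi^{\tau'}(z),z^*)\le\delta/2$ for all $z$. Then \eqref{eq:conc} gives $\E V(Z(t))\le Ce^{-cN}$ for $t\ge\tau'$. In both cases,
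\[
\E V(Z(t))\le\varepsilon_N+Ce^{-ct},\qquad t\ge0.
\]

If $\sigma(z)\preceq(1,2s)$, every idle user has age at most $W_1(2s)\le3s^2$, so $R(z)\le Cs^2V(z)\le Cs^2$. We also always have $R(Z(t))\le Cm(Z(t))\le C(A_0+t)$. For $t\ge s_0$, inequality \eqref{eq:sigmatail} therefore gives
\[
\E R(Z(t))\le C\,\E V(Z(t))+C\sum_{s=s_0}^{t-1}(s+1)^2e^{-csN}+C(A_0+t)e^{-ctN}.
\]
The middle sum is at most $Ce^{-cN}$. After adjusting the constants, $\sum_{t<T}\E R(Z(t))\le T\varepsilon_N+CA_0$.

Since $H$ is linear, $\E[H(Z(t+1))\mid Z(t)]=H(\Phi(Z(t)))$. Summing \eqref{eq:cost} over $t$ and using $0\le H\le Cm$, we obtain
\[
J_T^{WIP}\le\CRP+\frac1T\sum_{t<T}\E R(Z(t))+\frac{H(Z(0))}T\le\CRP+\varepsilon_N+\frac{CA_0}T .
\]
The last assertion of the theorem follows from Proposition~\ref{prop:cost}.

\section{Proofs of Lemma \ref{lem:rule} and Proposition \ref{prop:orbit}}\label{app:four}
\emph{Lemma \ref{lem:rule}.} Under the rule, $\min(\text{age},P+1)$ is a finite Markov chain with $180$-periodic transitions. Let $u\ge P$ be a multiple of $180$. From any state, the chain is in state $P+1$ after $u$ slots with probability at least $q^u$. Doeblin's argument gives the contraction and a unique periodic regime. The masses of the higher ages are then determined, and they decay geometrically.

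A user who succeeds in slot $t$ makes its next attempt in slot $t+P$ if $t+P\notin A$, and in slot $t+P+1$ otherwise. It then retries in every slot until it succeeds. This gives \eqref{eq:per}. Counting the scheduled and the idle mass gives
\[
\gamma=a(t)+p\sum_{j=1}^{P-1}a(t-j)+p\,\one_{t\in A}\,a(t-P).
\]
Averaging over a period proves the last claim.

\emph{Proposition \ref{prop:orbit}.} All asymptotic estimates are for $n\to\infty$, uniformly in $t$.

\emph{Step 1: the parameters.} For $k=1,2,3$ we have $P_k=\Theta(\sqrt n)$ and $\gamma_k=O(n^{-1/2})$. Hence $np_0=(1-\alpha)/\alpha+O(n^{-1/2})$, and $p_0\alpha=\beta(1+o(1))$. The indices $W_0(n),\dots,W_0(n+Y)$ equal $\Lambda+O(\sqrt n)$ and differ from each other by $O(1)$. By \eqref{eq:tune} and the choice of $P_k$,
\[
\frac{p_k}{p_k^\circ}=\frac{2(W_k(P_k)-P_k)}{p_k^\circ P_k(P_k-1)}=\frac{2\Lambda+O(\sqrt n)}{2\Lambda+\Theta(n^{3/4})} .
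\]
So $0<p_k<p_k^\circ\le1$ and $p_k\to p_k^\circ$. The index increments of class $k$ near age $P_k$ tend to infinity. For $n$ large, therefore,
\begin{equation}\label{eq:gap}
W_k(P_k-1)<W_0(n)<W_0(n+Y)<W_k(P_k+1).
\end{equation}

\emph{Step 2: the orbit.} Put each class $k=1,2,3$ in the periodic regime of the rule $(P_k,A_k)$. Lemma~\ref{lem:rule}, Proposition~\ref{prop:profile} and the convergence of the solutions of \eqref{eq:per} give $a_k(t)=\beta\xi_k(t)+o(\beta)$. The mass left for class $0$ is
\[
b(t)=\alpha-a_1(t)-a_2(t)-a_3(t)=\alpha-\beta\xi(t)+o(\beta),
\]
and $0<b(t)\le\alpha<\gamma_0$. For $t\in\mathbb Z$, define
\[
G_0(t,0)=\gamma_0,\qquad G_0(t+1,i+1)=\psi_0(G_0(t,i),b(t)).
\]
By induction on $i$, these numbers are periodic in $t$ and nonincreasing in $i$. They decay geometrically, since $\psi_0(x,b)\le(1-p_0b/\gamma_0)x$. They are thus the tails of a periodic regime in which the oldest mass $b(t)$ of class $0$ is scheduled. Together, the four classes define $z^\circ(t)$, which has finite mean age.

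Let $\ell(t,i)=\gamma_0-p_0\sum_{j=1}^ib(t-j)$. By periodicity, the sum equals $i(\alpha-\beta\bar\xi)+O(\beta)+i\,o(\beta)$. Since $p_0=O(1/n)$, the definition of $p_0$ gives, uniformly for $i\le n$,
\[
\ell(t,i)=\alpha+(n-i)\beta(1+o(1))+o(\beta).
\]
In particular $\ell(t,i)>\alpha\ge b(t)$ for $i<n$. By induction, $G_0(t,i)=\ell(t,i)$ for $i\le n$. Each of the next $Y$ applications of $\psi_0$ subtracts $p_0(\alpha+O(\beta))=\beta(1+o(1))$. Hence
\[
G_0(t,n+y)=\alpha-\beta y+o(\beta),\qquad-1\le y\le Y.
\]
Recall that $0\le\xi<Y$ and that $\xi$ avoids the $c_k$. For $n$ large we obtain the strict inequalities
\begin{equation}\label{eq:strict}
G_0(t,n-1)>b(t)>G_0(t,n+Y),\qquad
\begin{cases}G_0(t,n+c_k)>b(t),&t\in A_k,\\ G_0(t,n+c_k)<b(t),&t\notin A_k.\end{cases}
\end{equation}
We fix such an $n$.

\emph{Step 3: WIP follows the rules.} Let $z$ be within $\delta_0$ of $z^\circ(t)$. Let $b$ be $\alpha$ minus the mass that the three rules schedule in $z$ in slot $t$. For $\delta_0$ small, \eqref{eq:strict} holds for the tails $G_0$ of $z$ and for this $b$. Choose $y\in[0,Y]$ with $G_0(n+y)\le b<G_0(n+y-1)$. Then $y>c_k$ exactly when $t\in A_k$.

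By \eqref{eq:tune} and \eqref{eq:gap}, the rules schedule exactly the states of classes $1,2,3$ that lie above $(0,n+y)$. Add the oldest mass $b$ of class $0$. The resulting action has total mass $\alpha$, includes every state above $(0,n+y)$, and includes no state below it. It is therefore the action of WIP. This proves 2), and shows that $z^\circ$ is an orbit of $\Phi$.

\emph{Step 4: the cost.} We use \eqref{eq:strict} with $A_1=\{0\}$. In slot $0$, positive mass of index at least $W_0(n+c_1+1)$ is idle. In slot $1$, positive mass of index at most $W_0(n+c_1)$ is scheduled. Whatever $\lambda^*$ is, $R>0$ in one of these two slots. Summing \eqref{eq:cost} over a period proves 1).

\section{Proof of Theorem \ref{th:four}}\label{app:thfour}
The construction uses four classes. For $K>4$, split $\xi_3$ into $K-3$ equal parts, each with the same $r_3$ and $c_3$. The proof of Proposition~\ref{prop:orbit} is unchanged. Its Steps 3 and 4 use only the finitely many strict inequalities \eqref{eq:tune}, \eqref{eq:gap} and \eqref{eq:strict}. With $n$, the $P_k$ and the $A_k$ fixed, their terms depend continuously on $\alpha$, the $p_k$ and the $\gamma_k$. So the proposition holds for all nearby parameters, and in particular the $p_k$ can be taken distinct.

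\emph{Attraction.} Let $d(z(0),z^\circ(0))\le\delta$. While the trajectory stays within $\delta_0$ of the orbit, the small classes follow their rules. By Lemma~\ref{lem:rule}, their scheduled masses then differ from those of the orbit by at most $C_1r^t\delta$, for some $r<1$. The same holds for class $0$, because the total is $\alpha$. Lemma~\ref{lem:track}, with $L=n+Y$, gives
\begin{equation}\label{eq:attr}
d(z(t),z^\circ(t))\le C_2\rho^t\delta .
\end{equation}
If $C_2\delta\le\delta_0$, then by induction the trajectory never leaves the $\delta_0$-neighborhood, and \eqref{eq:attr} holds for all $t$. This proves 1).

\emph{The network with $N$ users.} Write the average age of the orbit as $\CRP+4\kappa$. Let $m_I(z)=\sum_k\sum_{i<I}G_k(i)$, which is at most $m(z)$ and is $KI$-Lipschitz. Choose $I$ so that the average of $m_I$ on the orbit is at least $\CRP+3\kappa$. Then choose $\delta$ with $C_2\delta\le\delta_0$ and $KI(C_2+1)\delta\le\kappa$. Finally, choose a multiple $\tau$ of $180$ with $C_2\rho^\tau\le1/2$.

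Suppose that $t$ is a multiple of $\tau$ and that $d(Z(t),z^\circ(0))\le\delta$. By \eqref{eq:conc} and \eqref{eq:attr}, with probability at least $1-Ce^{-c'N}$ for some $c'>0$,
\[
d(Z(t+\tau),z^\circ(0))\le\delta\qquad\text{and}\qquad d(Z(t+u),z^\circ(u))\le(C_2+1)\delta\quad(u\le\tau).
\]
So, with probability at least $1-CTe^{-c'N}$, we have $m(Z(t))\ge m_I(z^\circ(t))-\kappa$ for all $t<T$. It follows that
\[
J_T^{WIP}\ge\big(1-CTe^{-c'N}\big)\big(\CRP+2\kappa-C/T\big)
\]
whenever both factors are positive. For $T_0\le T\le e^{c'N/2}$, with $T_0$ and $N$ large, this is at least $\CRP+\kappa$. This proves 2).

\end{document}
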